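\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dv}{div}

\title{Nonexistence of Steady Solutions to the Exterior Problem of 2D Magnetohydrodynamic Equations at the Alfv\'en Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady flow of a viscous, resistive, incompressible fluid past an obstacle in the plane. We prove that no solution with finite Dirichlet integral exists when the velocity at infinity is nonzero and equals the magnetic field there, up to sign. The viscosity, the resistivity and the electromagnetic properties of the obstacle are arbitrary, and no symmetry or rate of decay is assumed. Thus the Stokes paradox predicted by the linearized theory at the Alfv\'en speed holds for the full nonlinear system, and Leray's exterior problem has a negative answer at this speed. The result follows from exact formulas for the force and the energy flux of every flow with such a limit.
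\end{abstract}

Math Subject Classification: 35Q35; 35B53; 76D03; 76W05.

\section{Introduction}

The steady motion of an incompressible conducting fluid of unit density is described by the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\begin{cases}
-\nu\Delta u+u\cdot\na u-b\cdot\na b+\na P=0,\\
-\eta\Delta b+u\cdot\na b-b\cdot\na u=0,\\
\dv u=\dv b=0.
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$, measured in units of velocity, and the total pressure $P$. The viscosity $\nu$ and the resistivity $\eta$ are positive constants.

The fluid fills a connected exterior domain $\Omega=\R^2\setminus K$. The obstacle $K$ is a nonempty finite union of disjoint compact sets, each of which is a line segment of positive length or the closure of a Lipschitz domain. The exterior problem asks for a solution of \eqref{mhd} in $\Omega$ such that
\begin{equation}\label{bc}
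u|_{\pa\Omega}=0,\qquad \int_{|x|=R}b\cdot n\,ds=0\ \text{ for large }R,\qquad
\lim_{|x|\to\infty}(u,b)(x)=(u_\infty,b_\infty),
\end{equation}
where $n=x/|x|$ and $u_\infty,b_\infty$ are given vectors. The second condition is Gauss's law. One also imposes conditions on $b$ at $\pa\Omega$, which depend on the material of the obstacle. They play no role below, so we leave them unspecified.

For $b=0$ this is Leray's problem for the Navier--Stokes equations. If the convective term is dropped, there is no solution with $u_\infty\ne0$; this is the Stokes paradox. Leray \cite{Le} constructed solutions of the nonlinear equations with finite Dirichlet integral, but could not identify their limit at infinity. After the work of Gilbarg--Weinberger \cite{GW} and Amick \cite{Am}, Korobkov--Pileckas--Russo \cite{KPR1,KPR2} showed that the limit exists and that Leray's solutions are nontrivial. At small Reynolds numbers convection removes the paradox: Finn--Smith \cite{FS} solved the problem, and Korobkov--Ren \cite{KR} proved that Leray's solutions have the prescribed limit. Zhang \cite{Zh} recently gave an energy criterion for the same conclusion. The problem remains open for general Reynolds numbers; see also \cite{Ga,GKR}.

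We turn to a conducting fluid with $u_\infty=Ue_1$, $U\neq0$, and $b_\infty=mu_\infty$. This configuration was studied around 1960 through Oseen and boundary layer approximations, notably by Greenspan--Carrier \cite{GC}, Yosinobu \cite{Yo}, Hasimoto \cite{Ha} and Imai \cite{Im}. After linearization, the vorticity and the current are annihilated by
\[
(\nu\Delta-U\pa_1)(\eta\Delta-U\pa_1)-m^2U^2\pa_1^2=\nu\eta(\Delta-k_1\pa_1)(\Delta-k_2\pa_1),
\qquad k_1k_2=\frac{(1-m^2)U^2}{\nu\eta}.
\]
At the Alfv\'en speed, that is, for $m=\pm1$, one of the two Oseen operators becomes the Laplacian and the Stokes paradox returns. In their approximate treatment of a semi-infinite plate, Greenspan and Carrier likewise found that steady flow ceases to exist when this speed is reached.

These arguments do not decide the question for \eqref{mhd}. In the plane, the terms neglected by a degenerate linearization can govern the far field. For instance, when a fluid at rest at infinity is driven by a net force, convection is expected to replace the logarithmically growing Stokes flow by a decaying jet \cite{Gu}. The closest nonlinear results that we know are Liouville theorems without an obstacle. Those of Wang--Wang \cite{WW}, Wang \cite{Wa} and De Nitti--Hounkpe--Schulz \cite{DHS} concern the plane, under additional hypotheses such as smallness or integrability. Wang--Yang \cite{WY} treat nonzero limits in $\R^3$. To our knowledge, it has remained undecided whether the nonlinear exterior problem is solvable at the Alfv\'en speed, even at small Reynolds numbers. We show that it is not.

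We use the following notation. For $a,c\in\R^2$, put $a^\perp=(-a_2,a_1)$ and $a\times c=a^\perp\cdot c$. Set
\[
\na^\perp=(-\pa_2,\pa_1),\qquad \omega=\na^\perp\cdot u,\qquad j=\na^\perp\cdot b .
\]
The disc with center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. Norms and integrals with no indicated domain are taken over $\R^2$, and repeated indices are summed.

\begin{definition}
A D-solution is a triple $(u,b,P)\in C^\infty(\Omega)$ that satisfies \eqref{mhd} and
\[
\int_\Omega\left(|\na u|^2+|\na b|^2\right)dx<\infty .
\]
\end{definition}

For large $R$, the set $\Omega\cap B_R$ is a finite union of Lipschitz domains. Hence a D-solution has $u,b\in H^1(\Omega\cap B_R)$ and $P\in L^2(\Omega\cap B_R)$. The no-slip condition is understood in the sense of traces, taken from both sides in the case of a segment.

\begin{theorem}\label{thm1}
Let $\nu,\eta>0$, $u_\infty\ne0$ and $b_\infty=\pm u_\infty$. Then the problem \eqref{mhd}--\eqref{bc} has no D-solution.
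\end{theorem}

We deduce this from a statement that involves no boundary condition. Since \eqref{mhd} is invariant under $b\mapsto-b$, it is enough to consider $b_\infty=u_\infty$.

\begin{theorem}\label{thm2}
Let $(u,b,P)$ be a D-solution such that $u$ and $b$ tend to the same vector $u_\infty\neq0$ at infinity. Then $P$ tends to a constant $P_\infty$. Let $K\subset B_R$, and set
\begin{gather*}
Q=\int_{\pa B_R}(u-b)\cdot n\,ds,\qquad
T=\nu\left(\na u+(\na u)^{\top}\right)-PI-u\otimes u+b\otimes b,\\
E=\Big(P-P_\infty+\frac{|u|^2-|b|^2}2\Big)u-\frac\nu2\na|u|^2 .
\end{gather*}
Then
\begin{align}
\int_{\pa B_R}Tn\,ds&=-2Qu_\infty,\label{force}\\
\int_{\pa B_R}E\cdot n\,ds&=Q|u_\infty|^2+\int_{|x|>R}\left(\nu|\na u|^2+\eta j^2\right)dx.\label{energy}
\end{align}
\end{theorem}

\begin{remark}
The left side of \eqref{force} is the total force on the obstacle, including the Maxwell stress and the momentum carried through its surface. At the Alfv\'en speed there is therefore no lift, and the drag is fixed by the net suction alone. It does not depend on $\nu$, $\eta$ or the shape of the body. An impermeable body feels no force, whatever tangential velocity is imposed on its surface.
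\end{remark}

\begin{remark}
Consider \eqref{mhd} on $\R^2$ with a force $f\in C_c^\infty(\R^2)$ in the first equation. Then $Q=0$, and \eqref{force} shows that a D-solution with $u_\infty=\pm b_\infty\ne0$ can exist only if $\int f\,dx=0$. This is the compatibility condition of the linear Stokes system. No such condition arises for the Navier--Stokes equations with $u_\infty\ne0$ and small $f$ \cite{GKR}.
\end{remark}

\begin{remark}
We make no claim about solutions with infinite Dirichlet integral, or about the case $u_\infty=b_\infty=0$. The latter contains the open question whether a Navier--Stokes D-solution with zero data must vanish; see \cite{Am,Zh}.
\end{remark}

Let us explain the proof. In the Els\"asser variables $z=u+b$ and $v=u-b$, the field $z$ solves a Stokes system with drift $v$. The argument behind the Stokes paradox tolerates a drift whose stream function lies in $BMO$, that is, a drift of mean size $1/r$ at distance $r$. Conditions of this kind are hypotheses in the Liouville theorems of Seregin \cite{Se} and Chae--Wolf \cite{CW}. Here we know only that $v\to0$, and the main task is to derive such a bound from the equations.

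Ohm's law first gives the mean size $r^{-1/2}$ (Lemma \ref{first}). To improve it, we show that
\begin{equation}\label{theta}
\theta=|z|^{-\gamma}\,z\cdot v,\qquad \gamma=\frac{2\nu}{\nu+\eta},
\end{equation}
solves a scalar equation with the nondegenerate drift $z$. The exponent $\gamma$ is chosen so that the nonintegrable stretching terms cancel (Lemma \ref{scalar}). A truncation argument in the manner of Kato \cite{Ka} then bounds $v$ in terms of the pressure, whose large scales are first removed by a paraproduct correction (compare \cite{Bo}). Conversely, the div--curl lemma \cite{CLMS} and $\mathcal H^1$--$BMO$ duality bound the pressure in terms of $v$, with a small factor (Lemma \ref{pressure}). This duality is also used to control the pressure in energy estimates for plane flows by Desjardins \cite{De} and L\"u--Xu--Zhong \cite{LXZ}. There the $BMO$ factor is the pressure; here it is the stream function of $v$. The two estimates together give the mean size $r^{-1}(\log r)^{1/2}$ (Lemma \ref{main}). The finite Dirichlet integral compensates for this logarithm along a sequence of radii.

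Section \ref{s2} contains the analytic tools, Section \ref{s3} the bound for $u-b$, and Section \ref{s4} the proofs of the theorems.

\section{Preliminaries}\label{s2}

Let $J_\ell$ be convolution with a standard nonnegative radial mollifier supported in $B_\ell$. Fix a radial $\vp\in C_c^\infty(B_2)$ with $0\le\vp\le1$ and $\vp=1$ near $\overline{B_1}$, and put $\vp_r(x)=\vp(x/r)$. With the unitary Fourier transform, define
\begin{gather*}
M_\ell(f)=\sup_{x\in\R^2,\ 0<r\le\ell}\ \frac1r\int_{B_r(x)}|f|\,dy,\qquad
\|f\|_{-1,\ell}^2=\int\min\{|\xi|^{-2},\ell^2\}\,|\hat f(\xi)|^2\,d\xi,\\
\|f\|_{L^pL^q}=\big\|\,\|f(x_1,\cdot)\|_{L^q(dx_2)}\big\|_{L^p(dx_1)} .
\end{gather*}
The fundamental theorem of calculus gives, for $f\in H^1$,
\begin{equation}\label{mixed}
\|f\|_{L^2L^\infty}^2+\|f\|_{L^\infty L^2}^2\le C\|f\|_{L^2}\|\na f\|_{L^2}.
\end{equation}

We recall two standard estimates; see \cite[Chapters III and IV]{Ga}.

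\begin{lemma}\label{stokes}
Let $1<p<\infty$.

(a) If $-\nu\Delta w+\na\pi=f$ and $\dv w=0$ in $B_2$, then
\[
\|\na^2w\|_{L^p(B_1)}+\|\na\pi\|_{L^p(B_1)}\le C\left(\|f\|_{L^p(B_2)}+\|\na w\|_{L^p(B_2)}\right).
\]

(b) If $\na\pi=\dv F$ in $\mathcal A_r=\{r<|x|<2r\}$ and $\bar\pi$ is the mean of $\pi$ there, then $\|\pi-\bar\pi\|_{L^p(\mathcal A_r)}\le C\|F\|_{L^p(\mathcal A_r)}$, with $C$ independent of $r$.
\end{lemma}

\begin{lemma}\label{negative}
Let $\ell\ge3$, and let all functions below be smooth.

(a) Whenever the right sides are finite,
\[
\|f\|_{-1,\ell}\le\ell\|f\|_{L^2},\quad
\|\dv F\|_{-1,\ell}\le\|F\|_{L^2},\quad
\|f\|_{-1,\ell}\le C(\log\ell)^{1/2}\left(\|f\|_{L^1}+\|f\|_{L^2}\right).
\]

(b) If $\na f\in L^2$, then $\|f-J_\ell f\|_{L^2}\le C\|\na f\|_{-1,\ell}$.

(c) If $f\in W^{1,\infty}$ and $\na h\in L^2$, then $\|\na^\perp f\cdot\na h\|_{-1,\ell}\le C\|f\|_{BMO}\|\na h\|_{L^2}$.
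\end{lemma}

{\it Proof.} Part (a) follows from Plancherel's theorem, using $|\hat f|\le\|f\|_{L^1}$ on $\{|\xi|\le1\}$ for the last inequality. In (b), the function $f-J_\ell f$ belongs to $L^2$, and the symbol of $1-J_\ell$ is bounded by $C\min\{1,\ell|\xi|\}$.

For (c), let $\phi\in C_c^\infty$. By \cite[Theorem II.1]{CLMS}, the Jacobian $\na^\perp\phi\cdot\na h$ lies in the Hardy space $\mathcal H^1$, with norm at most $C\|\na\phi\|_{L^2}\|\na h\|_{L^2}$. The duality of $\mathcal H^1$ and $BMO$ \cite[Chapter IV]{St} gives
\[
\Big|\int\phi\,\na^\perp f\cdot\na h\,dx\Big|=\Big|\int f\,\na^\perp\phi\cdot\na h\,dx\Big|
\le C\|f\|_{BMO}\|\na h\|_{L^2}\|\na\phi\|_{L^2}.
\]
Since $F=\na^\perp f\cdot\na h\in L^2$, the bound for the left side extends to $\phi\in H^1$. Take $\hat\phi=|\xi|^{-2}\hat F\,1_{\{|\xi|>\delta\}}$ and let $\delta\to0$. \hfill$\Box$

\begin{lemma}\label{bmo}
Let $\chi$ be smooth with bounded gradient, and let $M=M_\ell(\na\chi)$. Then
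\[
\ell\|\na J_\ell\chi\|_{L^\infty}+\|\chi-J_\ell\chi\|_{BMO}+\ell^{-1/2}\inf_{c\in\R}\|\chi-c\|_{L^4(B_{2\ell})}\le CM .
\]
\end{lemma}

{\it Proof.} The first bound follows from the definition of $M$. Together with the Poincar\'e inequality, it shows that $\chi-J_\ell\chi$ has mean oscillation at most $CM$ on discs of radius at most $\ell$. For $|y|\le\ell$ we have
\[
\int_{B_\ell(x)}|\chi(\cdot-y)-\chi|\le\ell\int_0^1\int_{B_\ell(x-sy)}|\na\chi|\,ds\le\ell^2M .
\]
So the mean of $|\chi-J_\ell\chi|$ is at most $CM$ on every disc of radius $\ell$, and by covering on every larger disc. This proves the second bound. The third follows from the first two and the John--Nirenberg inequality. \hfill$\Box$

\medskip
The last lemma is an estimate for a scalar transported by a drift with a positive horizontal component.

\begin{lemma}\label{kato}
Let $\kappa,\nu>0$ and $\ell,L\ge1$. Suppose that smooth functions $U,F_1,F_2$ and smooth vector fields $z,V,W$ satisfy
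\begin{equation}\label{Ueq}
\kappa z\cdot\na U-\nu\Delta U=F_1+F_2+\dv(UV+W)\quad\text{in }\R^2,\qquad \lim_{|x|\to\infty}U=0,
\end{equation}
and that
\begin{gather*}
z_1\ge\tfrac12,\qquad\|\dv z\|_{L^1L^\infty}\le\tfrac18,\qquad\|V\|_{L^\infty}\le\tfrac{\kappa}{32},\\
\|V\|_{H^1}+\|W\|_{H^1}\le L,\qquad\|F_1\|_{L^1}\le L\ell,\qquad\|F_2\|_{L^1L^4}\le L\ell^{1/4}.
\end{gather*}
Then $M_\ell(U)\le C\ell$, where $C$ depends only on $\kappa,\nu,L$.
\end{lemma}

{\it Proof.} Let $\Psi_0(y)=y^4/4$ for $0\le y\le1$ and $\Psi_0(y)=y-3/4$ for $y\ge1$. For $0<\tau<1$, put $\Psi(y)=\Psi_0((|y|-\tau)_+)$. This is a convex $C^{1,1}$ function with
\begin{equation}\label{Psi}
|\Psi'|\le1,\qquad|\Psi'|^2\le|\Psi'|^{4/3}\le4\Psi,\qquad
|y\Psi'|\le4\Psi+|\Psi'|,\qquad\Psi''\le3\cdot1_{\{|y|\le2\}} .
\end{equation}
Since $U\to0$, the function $\Psi(U)$ has compact support. Thus
\[
s\longmapsto\int_\R\Psi(U(s,x_2))\,dx_2
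\]
is $C^1$ and attains its maximum $N$ at some point $s$, where its derivative vanishes.

Multiply \eqref{Ueq} by $\Psi'(U)$ and integrate over $\{x_1<s\}$. The boundary term produced by $\Delta U$ vanishes by the choice of $s$. Omitting the argument $U$ of $\Psi$, we obtain
\begin{align*}
&\kappa\int_{x_1=s}z_1\Psi\,dx_2+\nu\int_{x_1<s}\Psi''|\na U|^2dx\\
&\quad=\int_{x_1<s}\big(\kappa\Psi\dv z+(F_1+F_2)\Psi'\big)dx
-\int_{x_1<s}\Psi''\,\na U\cdot(UV+W)\,dx\\
&\qquad+\int_{x_1=s}\Psi'\,(UV+W)\cdot e_1\,dx_2=:I_1+I_2+I_3 .
\end{align*}
By \eqref{Psi}, \eqref{mixed} and the inequalities of H\"older and Young,
\begin{align*}
|I_1|&\le\frac\kappa8N+L\ell+L\ell^{1/4}(4N)^{3/4},\\
|I_2|&\le\nu\int_{x_1<s}\Psi''|\na U|^2dx+\frac3{4\nu}\left(2\|V\|_{L^2}+\|W\|_{L^2}\right)^2,\\
|I_3|&\le4\|V\|_{L^\infty}N+(4N)^{1/2}\left(\|V\|_{L^\infty L^2}+\|W\|_{L^\infty L^2}\right)\le\frac\kappa8N+CN^{1/2}.
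\end{align*}
Hence $\frac\kappa4N\le C(\ell+\ell^{1/4}N^{3/4}+N^{1/2})$, and so $N\le C\ell$. Letting $\tau\to0$ gives $\|\Psi_0(|U|)\|_{L^\infty L^1}\le C\ell$. Finally $|U|\le1+\Psi_0(|U|)$, so for $r\le\ell$,
\[
\int_{B_r(x)}|U|\,dy\le\pi r^2+2Cr\ell\le Cr\ell .
\]
This proves the lemma. \hfill$\Box$

\section{A Priori Estimates}\label{s3}

Throughout this section $(u,b,P)$ is as in Theorem \ref{thm2}. We rotate the coordinates, divide $u,b,\nu,\eta$ by $2|u_\infty|$, and divide $P$ by $4|u_\infty|^2$. This preserves \eqref{mhd}, \eqref{force} and \eqref{energy}, so we may assume that
\[
z=u+b\to e_1,\qquad v=u-b\to0\qquad\text{as }|x|\to\infty .
\]

\subsection{Localization and a First Bound}

For divergence-free fields, $\Delta b=\na^\perp j$ and $u\cdot\na b-b\cdot\na u=\na^\perp(u\times b)$. Hence $\eta j-u\times b$ is constant in $\Omega$. The constant is zero, because $j\in L^2(\Omega)$ and $u\times b\to0$. This gives Ohm's law
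\begin{equation}\label{ohm}
u\times b=\eta j,\qquad\text{that is,}\qquad z\times v=-2\eta j .
\end{equation}

In terms of $z$ and $v$, the first two equations of \eqref{mhd} read
\[
\tfrac12(v\cdot\na z+z\cdot\na v)+\na P=\nu\Delta u,\qquad
\tfrac12(v\cdot\na z-z\cdot\na v)=\eta\Delta b .
\]
Adding them, and then subtracting $\nu/\eta$ times the second from the first, we find
\begin{equation}\label{els}
v\cdot\na z+\na P=\na^\perp g,\qquad
\kappa z\cdot\na v+(1-\kappa)v\cdot\na z+\na P=\nu\Delta v,
\end{equation}
where
\[
g=\nu\omega+\eta j,\qquad\kappa=\frac{\nu+\eta}{2\eta}.
\]

\begin{lemma}\label{local}
Let $0<\ve\le1/8$. There are smooth fields $z,v,P,g$ on $\R^2$ that agree with the original ones outside a disc and have the following properties:
\begin{gather}
\|z-e_1\|_{L^\infty}+\|\na z\|_{L^\infty}+\|\na z\|_{H^1}+\|\dv z\|_{L^1L^\infty}\le\ve,\label{small}\\
\na v,\ \na P\in L^2,\qquad g\in H^1,\qquad\sigma:=z\times v\in H^1,\qquad\Delta P\in L^1\cap L^2,\label{finite}\\
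v\cdot\na z+\na P=\na^\perp g+f_1,\label{zeq}\\
\kappa z\cdot\na v+(1-\kappa)v\cdot\na z+\na P=\nu\Delta v+f_2,\label{veq}
\end{gather}
where $f_1$, $f_2$, $\dv z$ and $\dv v$ belong to $C_c^\infty(\R^2)$.
\end{lemma}

{\it Proof.} Near infinity, $u$ and $b$ are bounded, so the nonlinear terms in \eqref{mhd} are bounded by a multiple of $|\na u|+|\na b|$. Apply Lemma \ref{stokes}(a) to both equations on unit discs and sum over a covering. With $p=2$, we get $\na u,\na b\in H^1$ and $\na P\in L^2$ outside a disc. Then $\na u,\na b\in L^4$ there, and $p=4$ gives $\na u,\na b\in W^{1,4}$ outside a larger disc. In particular these gradients tend to zero at infinity.

Let $\zeta=1-\vp_{R_1}$, and replace $(z,v,P,g)$ by $(e_1+\zeta(z-e_1),\zeta v,\zeta P,\zeta g)$. The norms of $\na\zeta$ in $L^\infty$, $H^1$ and $L^1L^\infty$ are bounded uniformly for $R_1\ge1$. Hence the left side of \eqref{small} tends to zero as $R_1\to\infty$, and we fix $R_1$ so that \eqref{small} holds. Equations \eqref{zeq} and \eqref{veq} follow from \eqref{els}. By \eqref{ohm} we have $\sigma\in L^2$, and $\na\sigma\in L^2$ because $z$ and $v$ are bounded. Finally, the divergence of \eqref{zeq} gives
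\[
\Delta P=-\pa_iv_k\,\pa_kz_i-v\cdot\na\dv z+\dv f_1\in L^1\cap L^2 .
\]
This proves the lemma. \hfill$\Box$

\medskip
From now on $z,v,P,g$ denote the modified fields. We write $C$ for constants depending only on $\nu$ and $\eta$. We write $\Lambda$ for constants that may also depend on the solution and on $\ve$. Neither depends on the scales $\ell$ and $r$. The number $\ve$ will be fixed in Lemma \ref{main}.

\begin{lemma}\label{first}
For $\ell\ge1$ we have $M_\ell(v)\le\Lambda\ell^{1/2}$.
\end{lemma}

{\it Proof.} Write $v=\mu z+\beta e_2$, with $\mu=v_1/z_1$ and $\beta=\sigma/z_1$. Then $\beta\in L^2$, $\na\mu\in L^2$, $\mu\to0$ at infinity, and
\[
\dv(\mu z)+\pa_2\beta=\dv v .
\]
For $\tau>0$, the function $\mu_\tau=(|\mu|-\tau)_+\,\mathrm{sgn}\,\mu$ has compact support. Multiplying by it and integrating over $\{x_1<s\}$ gives
\[
\frac12\int_{x_1=s}z_1\mu_\tau^2\,dx_2
=\int_{x_1<s}\Big(\beta\,\pa_2\mu_\tau+\mu_\tau\dv v+\big(\tfrac12\mu_\tau^2-\mu\mu_\tau\big)\dv z\Big)dx\le\Lambda ,
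\]
uniformly in $s$ and $\tau$. Thus $\|\mu\|_{L^\infty L^2}\le\Lambda$. It follows that
\[
\frac1r\int_{B_r(x)}|v|\,dy\le C\|v\|_{L^2(B_r(x))}\le\Lambda(1+r)^{1/2},
\]
which is the claim. \hfill$\Box$

\subsection{The Logarithmic Bound}

Let $v_0$ be the gradient of the Newtonian potential of $\dv v$. Then there is a smooth function $\chi$ with bounded gradient such that
\begin{equation}\label{hodge}
v=\na^\perp\chi+v_0,\qquad|v_0(x)|\le\frac{\Lambda}{1+|x|},\qquad M_\ell(\na\chi)\le M_\ell(v)+\Lambda .
\end{equation}
We begin by estimating the pressure in terms of $v$.

\begin{lemma}\label{pressure}
For $\ell\ge3$,
\[
\|P-J_\ell P\|_{L^2}\le C\ve M_\ell(v)+\Lambda(\log\ell)^{1/2}.
\]
\end{lemma}

{\it Proof.} The Fourier transforms of $\na P$ and $\na^\perp g$ are orthogonal at almost every point. By \eqref{zeq} and Lemma \ref{negative}(a),(b),
\[
\|P-J_\ell P\|_{L^2}\le C\|f_1-v\cdot\na z\|_{-1,\ell}\le C\|v\cdot\na z\|_{-1,\ell}+\Lambda(\log\ell)^{1/2}.
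\]
Split
\[
v=\na^\perp(\chi-J_\ell\chi)+\big(\na^\perp J_\ell\chi+(1-\vp_\ell)v_0\big)+\vp_\ell v_0=:v'+v''+v''' .
\]
Lemmas \ref{negative} and \ref{bmo}, with \eqref{small} and \eqref{hodge}, give
\[
\|(v'+v'')\cdot\na z\|_{-1,\ell}
\le C\left(\|\chi-J_\ell\chi\|_{BMO}+\ell\|v''\|_{L^\infty}\right)\|\na z\|_{L^2}\le C\ve M_\ell(v)+\Lambda .
\]
For the last part, write
\[
v'''\cdot\na z_i=\dv(z_iv''')-z_i\left(\vp_\ell\dv v+v_0\cdot\na\vp_\ell\right).
\]
Here $\|v'''\|_{L^2}\le\Lambda(\log\ell)^{1/2}$, and the second term is bounded by $\Lambda$ in $L^1\cap L^2$. Lemma \ref{negative}(a) yields $\|v'''\cdot\na z\|_{-1,\ell}\le\Lambda(\log\ell)^{1/2}$. \hfill$\Box$

\medskip
Next we derive the equation for the quantity \eqref{theta}. Put
\[
G=|z|^{-\gamma},\qquad\theta=G\,z\cdot v,\qquad X=(1-\gamma)\na\log|z| .
\]
By \eqref{small},
\begin{equation}\label{G}
C^{-1}\le G\le C,\qquad
\|\na G\|_{L^\infty}+\|\na G\|_{H^1}+\|X\|_{L^\infty}+\|X\|_{H^1}\le C\ve .
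\end{equation}
Decomposing $v$ along $z$ and $z^\perp$ gives
\begin{equation}\label{split}
v=\frac{\theta}{G|z|^2}\,z+\frac{\sigma}{|z|^2}\,z^\perp .
\end{equation}

\begin{lemma}\label{scalar}
There is a smooth function $f_3\in L^1$ such that
\begin{equation}\label{thetaeq}
\kappa z\cdot\na\theta+G\,z\cdot\na P=\nu\Delta\theta-\nu\dv(\theta X)+f_3 .
\end{equation}
\end{lemma}

{\it Proof.} Let $Y=Gz$, so that $\theta=Y\cdot v$ and
\begin{equation}\label{Y}
Y_i\na z_i=G|z|\na|z|,\qquad z_i\na Y_i=(1-\gamma)G|z|\na|z| .
\end{equation}
Take the scalar product of \eqref{veq} with $Y$. The convective terms become
\[
\kappa z\cdot\na\theta-\kappa v_i\,z\cdot\na Y_i+(1-\kappa)Y_i\,v\cdot\na z_i .
\]
Insert \eqref{split} in the last two terms. The part containing $\sigma$ is bounded by $C|\sigma||\na z|$, which is integrable. By \eqref{Y}, the part containing $\theta$ equals
\[
\big(1-\kappa-\kappa(1-\gamma)\big)\,\theta\,z\cdot\na\log|z| .
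\]
It vanishes, because $\kappa\gamma=\nu/\eta=2\kappa-1$.

For the viscous term we have
\[
Y\cdot\Delta v=\Delta\theta-\dv(v_i\na Y_i)-\na Y_i\cdot\na v_i,\qquad
v_i\na Y_i=\theta X+\sigma\,\frac{G\,(z^\perp)_i\na z_i}{|z|^2},
\]
where we used \eqref{split} and \eqref{Y} again. The product $\na Y_i\cdot\na v_i$ is integrable. The last term above is a product of two $H^1$ functions, so its divergence is integrable as well. Since $Y\cdot f_2\in C_c^\infty$, we obtain \eqref{thetaeq}. \hfill$\Box$

\medskip
We can now close the estimate.

\begin{lemma}\label{main}
If $\ve$ is small enough, depending only on $\nu$ and $\eta$, then
\begin{equation}\label{log}
M_\ell(v)\le\Lambda(\log\ell)^{1/2}\qquad\text{for all }\ell\ge3 .
\end{equation}
Moreover, $P$ has a finite limit at infinity.
\end{lemma}

{\it Proof.} Define
\[
m(\ell)=\sup_{r\ge\ell}\,(\ell/r)^{2/3}M_r(v),
\]
which is finite by Lemma \ref{first}. Choose $\Lambda_0\ge1$ larger than the constant $\Lambda$ of Lemma \ref{pressure} and larger than
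\[
\|f_3\|_{L^1}+\|\na P\|_{L^2}+\|\Delta P\|_{L^1}+\|\sigma\|_{L^2}.
\]
Fix $\ell\ge3$, and set
\[
A=\ve m(\ell)+\Lambda_0(\log\ell)^{1/2}.
\]
We shall prove that
\begin{equation}\label{claim}
M_\ell(v)\le C_1A,
\end{equation}
with $C_1$ depending only on $\nu$ and $\eta$.

\smallskip
{\it Step 1. Decomposition of the pressure.} For $k\ge0$, let $r_k=2^k\ell$ and $A_k=2^{2k/3}A$. Lemma \ref{pressure} gives $\|P-J_{r_k}P\|_{L^2}\le CA_k$. Put
\begin{align*}
P_*&=P-J_\ell P,\\
P_k&=J_{r_k}P-J_{r_{k+1}}P=J_{r_k}(P-J_{r_{k+1}}P)-J_{r_{k+1}}(P-J_{r_k}P).
\end{align*}
Then
\begin{gather}
\|P_*\|_{H^1}+\|\Delta P_*\|_{L^1}\le CA,\label{Pstar}\\
\|\na^nP_k\|_{L^2}+r_k\|\na^nP_k\|_{L^\infty}\le C_nA_kr_k^{-n}\qquad(n\ge0).\label{Pk}
\end{gather}
Since $A_k/r_k=2^{-k/3}A/\ell$, the series $\sum P_k$ converges uniformly with all its derivatives. Also $\|\na J_rP\|_{L^\infty}\le C\|\na P\|_{L^2}/r\to0$ as $r\to\infty$. Therefore
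\[
P=P_\infty+P_*+\sum_{k\ge0}P_k
\]
for some constant $P_\infty$. Each $P_k$ lies in $H^2$, and so does $P_*$, because $\Delta P\in L^2$. All these functions tend to zero at infinity. Hence $P\to P_\infty$.

\smallskip
{\it Step 2. The corrector.} Let $G_k=J_{r_k}G$, and set
\[
H=\sum_{k\ge0}G_kP_k,\qquad Z_k=(G-G_k)\na P_k-P_k\na G_k .
\]
Then
\begin{equation}\label{para}
G\na P=\na(GP_*+H)-P_*\na G+\sum_{k\ge0}Z_k .
\end{equation}
By \eqref{G} and \eqref{Pk}, the function $H$ is smooth, tends to zero at infinity, and satisfies
\begin{equation}\label{H}
\|H\|_{L^\infty}+\|\na H\|_{H^1}\le C\sum_{k\ge0}\frac{A_k}{r_k}\le\frac{CA}\ell .
\end{equation}
From $\|\na G\|_{L^2}\le C$ we get
\[
r_k^{-1}\|G-G_k\|_{L^2}+\|\na G_k\|_{L^2}+r_k\|\na^2G_k\|_{L^2}\le C .
\]
Together with \eqref{Pk}, this gives $\|Z_k\|_{L^1}\le CA_k$. Using \eqref{mixed}, it also gives
\[
\|Z_k\|_{L^1L^\infty}\le\|G-G_k\|_{L^2L^\infty}\|\na P_k\|_{L^2L^\infty}+\|P_k\|_{L^2L^\infty}\|\na G_k\|_{L^2L^\infty}\le\frac{CA_k}{r_k}.
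\]
Interpolating between these two bounds, we obtain
\begin{equation}\label{Z}
\sum_{k\ge0}\|Z_k\|_{L^1L^4}\le C\sum_{k\ge0}A_kr_k^{-3/4}=CA\ell^{-3/4}\sum_{k\ge0}2^{-k/12}\le CA\ell^{-3/4}.
\end{equation}

\smallskip
{\it Step 3. Proof of \eqref{claim}.} The function
\[
\Theta=\theta+\kappa^{-1}(GP_*+H)
\]
is smooth and tends to zero at infinity. By \eqref{thetaeq} and \eqref{para},
\[
\kappa z\cdot\na\Theta-\nu\Delta\Theta=F_1+F_2+\dv(\Theta V+W),
\]
where
\begin{gather*}
F_1=f_3+P_*\,z\cdot\na G-\frac\nu\kappa\Delta(GP_*)+\frac\nu\kappa\dv(GP_*X),\qquad F_2=-z\cdot\sum_{k\ge0}Z_k,\\
V=-\nu X,\qquad W=\frac\nu\kappa(HX-\na H).
\end{gather*}
The product rule, \eqref{G} and \eqref{Pstar} give
\[
\|F_1\|_{L^1}\le\|f_3\|_{L^1}+C\|P_*\|_{H^1}+C\|\Delta P_*\|_{L^1}\le CA .
\]
By \eqref{G}, \eqref{H} and \eqref{Z},
\[
\|F_2\|_{L^1L^4}\le CA\ell^{-3/4},\qquad\|V\|_{L^\infty}+\|V\|_{H^1}\le C\ve,\qquad\|W\|_{H^1}\le\frac{CA}{\ell}.
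\]
Take $\ve$ so small that $\|V\|_{L^\infty}\le\kappa/32$. Then Lemma \ref{kato} applies to $U=\ell\Theta/A$, with $L$ depending only on $\nu$ and $\eta$. It gives $M_\ell(\Theta)\le CA$.

By \eqref{split}, $|v|\le C(|\Theta|+|P_*|+|H|+|\sigma|)$. Consequently
\[
M_\ell(v)\le C\left(M_\ell(\Theta)+\|P_*\|_{L^2}+\ell\|H\|_{L^\infty}+\|\sigma\|_{L^2}\right)\le C_1A,
\]
which is \eqref{claim}.

\smallskip
{\it Step 4. Absorption.} For $r\ge\ell\ge3$ we have
\[
m(r)\le(r/\ell)^{2/3}m(\ell),\qquad(\log r)^{1/2}\le C(r/\ell)^{2/3}(\log\ell)^{1/2}.
\]
Apply \eqref{claim} at the scale $r$, multiply by $(\ell/r)^{2/3}$, and take the supremum over $r\ge\ell$. This gives
\[
m(\ell)\le C_1\ve\,m(\ell)+C\Lambda_0(\log\ell)^{1/2}.
\]
We fix $\ve$ so that also $C_1\ve\le1/2$. Since $m(\ell)$ is finite, \eqref{log} follows. \hfill$\Box$

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s4}

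{\it Proof of Theorem \ref{thm2}.} We keep the normalization of Section \ref{s3}, so that $u_\infty=e_1/2$. By Lemma \ref{main}, the pressure has a limit, which we take to be zero.

Let $r$ be so large that the modified fields equal the original ones on $\mathcal A_r=\{r<|x|<2r\}$. A bar denotes the mean over $\mathcal A_r$. Put
\[
d(r)=\|\na u\|_{L^2(\mathcal A_r)}+\|\na b\|_{L^2(\mathcal A_r)},\qquad\delta(r)=(\log r)^{1/2}d(r).
\]
Since $\sum_kd(2^k)^2<\infty$, we have $\liminf_{k\to\infty}k\,d(2^k)^2=0$. Hence
\begin{equation}\label{good}
\delta(r)\to0\quad\text{along a sequence }r\to\infty .
\end{equation}

By \eqref{log}, \eqref{hodge} and Lemma \ref{bmo}, there is a constant $c_r$ such that
\begin{equation}\label{chi}
\|\chi-c_r\|_{L^4(\mathcal A_r)}\le\Lambda(r\log r)^{1/2}.
\end{equation}
Note also that $\|\na\vp_r\|_{L^4}\le Cr^{-1/2}$ and $\int v\cdot\na\vp_r\,dx=-Q$. For a smooth function $h$, an integration by parts gives
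\[
\int h\,v\cdot\na\vp_r\,dx+Q\bar h
=-\int(\chi-c_r)\,\na^\perp h\cdot\na\vp_r\,dx+\int(h-\bar h)\,v_0\cdot\na\vp_r\,dx .
\]
Thus \eqref{chi}, \eqref{hodge} and the Poincar\'e inequality imply
\begin{equation}\label{flux}
\Big|\int h\,v\cdot\na\vp_r\,dx+Q\bar h\Big|\le\Lambda(\log r)^{1/2}\|\na h\|_{L^2(\mathcal A_r)} .
\end{equation}

Next we estimate the pressure. On $\mathcal A_r$ we have $\dv v_0=0$, so
\[
v\cdot\na z_i=\dv\big((z_i-\bar z_i)v_0-(\chi-c_r)\na^\perp z_i\big).
\]
The first equation in \eqref{els} and Lemma \ref{stokes}(b) then give
\[
\|P-\bar P\|_{L^{4/3}(\mathcal A_r)}
\le C\big\||g|+|z-\bar z||v_0|+|\chi-c_r||\na z|\big\|_{L^{4/3}(\mathcal A_r)}\le\Lambda r^{1/2}\delta(r).
\]
Therefore
\begin{equation}\label{Pflux}
\int|P||\na\vp_r|\,dx\le\Lambda\delta(r)+Cr|\bar P|,\qquad
\int|P-\bar P||\na\vp_r|\,dx\le\Lambda\delta(r).
\end{equation}
Only the second bound is needed. Indeed $\int\na\vp_r\,dx=0$, the integral $\int u\cdot\na\vp_r\,dx$ is independent of $r$, and $\bar P\to0$. Finally, by \eqref{ohm},
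\begin{equation}\label{rest}
\int\left(|\na u|+|\sigma|\right)|\na\vp_r|\,dx\le Cd(r).
\end{equation}

We now prove \eqref{force}. For $\xi\in\R^2$,
\[
(u\otimes u-b\otimes b)\xi=\tfrac12\big((v\cdot\xi)z+(z\cdot\xi)v\big)=(v\cdot\xi)z+\tfrac12\sigma\xi^\perp .
\]
Since $\dv T=0$, we can apply \eqref{flux} to $h=z_i$ and use \eqref{Pflux} and \eqref{rest}. We obtain
\[
\int_{\pa B_R}Tn\,ds=-\int T\na\vp_r\,dx=-Q\bar z+O(\delta(r)).
\]
As $\bar z\to2u_\infty$, formula \eqref{force} follows from \eqref{good}.

For \eqref{energy}, take the scalar product of the first equation in \eqref{mhd} with $u$. We have $b\cdot\na b=\frac12\na|b|^2+jb^\perp$, and $b^\perp\cdot u=-\eta j$ by \eqref{ohm}. Hence
\begin{equation}\label{divE}
\dv E=-\nu|\na u|^2-\eta j^2\quad\text{in }\Omega .
\end{equation}
It follows that
\begin{equation}\label{Ebal}
\int_{\pa B_R}E\cdot n\,ds=\int_{|x|>R}\left(\nu|\na u|^2+\eta j^2\right)\vp_r\,dx-\int E\cdot\na\vp_r\,dx .
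\end{equation}
Since $|u|^2-|b|^2=z\cdot v$, $2u=z+v$ and $(z\cdot v)z=|z|^2v-\sigma z^\perp$, we can write
\[
E=hv+Pu-\tfrac14\sigma z^\perp-\tfrac\nu2\na|u|^2,\qquad h=\tfrac14\left(|z|^2+z\cdot v\right).
\]
Here $\|\na h\|_{L^2(\mathcal A_r)}\le\Lambda d(r)$ and $\bar h\to|u_\infty|^2$. By \eqref{flux}, \eqref{Pflux} and \eqref{rest},
\[
\int E\cdot\na\vp_r\,dx=-Q\bar h+O\big(\delta(r)+|\bar P|\big).
\]
Passing to the limit in \eqref{Ebal} along the sequence \eqref{good} proves \eqref{energy}. \hfill$\Box$

\medskip
{\it Proof of Theorem \ref{thm1}.} Suppose that a D-solution of \eqref{mhd}--\eqref{bc} exists. Changing the sign of $b$ if necessary, we may assume $b_\infty=u_\infty$. The flux of $u$ through a large circle is zero by the no-slip condition, and the flux of $b$ is zero by \eqref{bc}. Thus $Q=0$.

For large $R$ we have $u,b\in H^1(\Omega\cap B_R)\subset L^4(\Omega\cap B_R)$ and $P\in L^2(\Omega\cap B_R)$, and $u$ has zero trace on $\pa\Omega$. So the momentum equation may be tested with $u$ on $\Omega\cap B_R$, and no term arises on $\pa\Omega$. This gives the integrated form of \eqref{divE},
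\[
\int_{\pa B_R}E\cdot n\,ds=-\int_{\Omega\cap B_R}\left(\nu|\na u|^2+\eta j^2\right)dx .
\]
Comparing with \eqref{energy}, we find
\[
\int_\Omega\left(\nu|\na u|^2+\eta j^2\right)dx=-Q|u_\infty|^2=0 .
\]
Hence $u$ is constant in $\Omega$, and the no-slip condition forces $u\equiv0$. This contradicts $u_\infty\ne0$. \hfill$\Box$

\end{document}
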